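\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Exp}{\mathop{\rm Exp}}
\newcommand{\Log}{\mathop{\rm Log}}
\newcommand{\ch}{\mathop{\rm ch}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\JK}{\mathop{\mbox{\rm JK-Res}}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{On $D$-String Instantons and Heterotic/Type I Duality in $d=8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the elliptic genus of the $O(N)$ gauge theory on $N$ type I
$D$-strings, for all $N$ and arbitrary Wilson lines, and prove that it
reproduces the Hecke sum of heterotic worldsheet instantons. No infrared
orbifold description is assumed. From it we obtain the instanton part of the
quartic internal $U(1)$ couplings and finally the all-order $SO(8)^4$
prepotential, which had been computed in type I up to five instantons.
\end{abstract}

\section{Introduction}

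The $SO(32)$ heterotic string is believed to be the $D$-string of type I
theory \cite{pw}. On a two-torus this can be tested with the BPS-saturated
$F^4$ and $R^4$ couplings \cite{BFKOV,ko,LS}. Their heterotic one-loop value
contains a sum over worldsheet instantons, in which the Hecke operator $H_N$
collects the $N$-fold covers of the torus. In type I theory the same sum has
to come from $N$ Euclidean $D$-strings, which are described by a
two-dimensional $O(N)$ gauge theory with $(8,0)$ supersymmetry.

For the internal $U(1)$ couplings the comparison was made by F\"orger
\cite{F}; see also \cite{FS}. There the perturbative terms are computed on
both sides, whereas the instanton terms are taken from the heterotic result
and then interpreted. As in \cite{BFKOV,ko}, the interpretation rests on the
conjecture that the gauge theory flows to an $S_N\ltimes{\bf Z}_2^N$ orbifold
\cite{matrix,GMNT}, whose elliptic genus is given by Hecke operators
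\cite{dmvv}. As far as we know, calculations in the gauge theory itself have
been confined to special limits and low instanton number. At the $SO(8)^4$
point Bill\`o et al.\ \cite{billo} found agreement up to five instantons, and
Fucito, Morales and Poghossian \cite{fmp} extrapolated these terms to an
all-order formula. The first orders of the nine-dimensional index were
computed in \cite{hkkp}. For the analogous question with $(8,8)$ supersymmetry
see \cite{eight}.

Here we do the calculation for every $N$. If $Z_N$ is the elliptic genus of
the gauge theory, with arbitrary complex structure, Wilson lines and
supersymmetric rotations of ${\bf R}^8$, and $\phi$ is that of one heterotic
string, we prove
\begin{equation}\label{main}
Z\equiv 1+\sum_{N\ge1}p^NZ_N=\exp\sum_{N\ge1}p^N H_N[\phi]\ .
\end{equation}
Two standard physical inputs are taken over and not rederived: $Z_N$ is
defined by the localization formula of \cite{beht}, and $\log Z$ is read as
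the generating function of the holomorphic couplings, as in \cite{billo,fmp}.

The proof uses Okounkov's idea of controlling poles by factorization
\cite{ok}, which Kool and Rennemo \cite{kr} applied to framed $U(N)$ theories
on ${\bf C}^4$. The $O(N)$ theory has neither a framing nor a stability
parameter, and its flat connections form several components, so we derive the
factorization that we need.

\section{Heterotic string in eight dimensions}

Let $T$ and $U$ be the K\"ahler and complex structure moduli of the torus. We
write $\tau=U$, $q=e^{2\pi i\tau}$ and $p=e^{2\pi iT}$, and treat all series
in $p$ as formal. The Wilson lines are $m_\ell$, $\ell=1,\dots,16$, and the
rotation angles of ${\bf R}^8$ are $\eps_a$, $a=1,\dots,4$. We set
$y_\ell=e^{2\pi im_\ell}$ and $t_a=e^{2\pi i\eps_a}$. The rotations are
supersymmetric if
\begin{equation}\label{cy}
\eps_1+\eps_2+\eps_3+\eps_4=0\ .
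\end{equation}
We label theta functions by half periods, so that
$\theta_\gamma=\theta_1,\theta_2,\theta_3,\theta_4$ for
$\gamma=0,\frac12,\frac{1+\tau}2,\frac\tau2$. The elliptic genus of one string
is
\begin{equation}\label{phi}
\phi(\tau,\eps,m)=-\frac{\frac12\sum_\gamma\prod_\ell\theta_\gamma(m_\ell)}
{\eta^{12}\prod_a\theta_1(\eps_a)}=\sum_{n\ge-1}c_n(t,y)\,q^n\ .
\end{equation}
Its numerator is the theta function of the $Spin(32)/{\bf Z}_2$ lattice, and
$c_n\prod_a(1-t_a)$ is a Laurent polynomial.

The holomorphic part of the non-degenerate orbit is generated by
\cite{BFKOV,ko}
\begin{equation}\label{hecke}
{\cal F}^{\rm het}=\sum_{N\ge1}p^NH_N[\phi]\ ,\qquad
H_N[\phi]=\frac1N\sum_{kn=N}\ \sum_{j=0}^{n-1}
\phi\Big(\frac{k\tau+j}{n},k\eps,km\Big)\ .
\end{equation}
Summing over $j$ gives\footnote{Let $\psi_k$ raise $p,q,t_a,y_\ell$ to the
$k$-th power. Then $\Exp f=\exp\sum_k\psi_kf/k$, and $\Log$ is the inverse of
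$\Exp$.}
\begin{equation}\label{hetlog}
\Log e^{{\cal F}^{\rm het}}=\sum_{N\ge1}\sum_n c_{nN}(t,y)\,p^Nq^n\ .
\end{equation}
The function $H_N[\phi]$ is a Jacobi form of weight zero and index $N$. By
this we shall mean the properties
\begin{align}
f\Big(\frac{a\tau+b}{c\tau+d},\frac{\eps}{c\tau+d},\frac{m}{c\tau+d}\Big)
&=e^{\pi iNc\,(m^2-\eps^2)/(c\tau+d)}f(\tau,\eps,m)\ ,\nonumber\\
f(\eps+{\bf e})=f(\eps)\ ,\qquad
f(\eps+\tau{\bf e})&=e^{2\pi iN(\tau+\eps_1-\eps_2)}f(\eps)\ ,\label{jac}
\end{align}
where ${\bf e}=(1,-1,0,0)$.

At $m=0$ the internal $U(1)$ couplings are covariant derivatives of a
prepotential of weight $(-4,-4)$ \cite{LS,FS},\footnote{On weight $w$ the
derivative is $D_U=\frac i\pi\big(\partial_U+\frac w{U-\bar U}\big)$. It raises
the weight by two.}
\begin{equation}\label{delta}
\Delta_{F_+^{4-l}F_-^l}=16\pi i\Big(\frac{T_2}{U_2}\Big)^{2-l}
D_T^{4-l}D_U^l{\cal G}-16\pi i\Big(\frac{U_2}{T_2}\Big)^{2-l}
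\bar D_{\bar T}^{l}\bar D_{\bar U}^{4-l}\bar{\cal G}\ .
\end{equation}
With ${\cal A}=E_4^2/\eta^{24}=\sum c(n)q^n$, the instanton part of $\cal G$ is
\begin{equation}\label{prep}
{\cal G}_{\rm inst}=-\frac{i}{(2\pi)^5}\sum_{N>0}\sum_n c(nN)\,{\rm Li}_5(p^Nq^n)
=\frac{i}{2\pi}\lim_{\eps\to0}\eps_1\eps_2\eps_3\eps_4\,{\cal F}^{\rm het}\ .
\end{equation}

\section{Type I in eight dimensions}

We first define $Z_N$ and rewrite it as a sum of traces over Fock spaces. We
then show that $\Log Z$ has only the poles of a centre of mass, and use
modularity to deduce (\ref{main}). The $U(1)^2_{\rm int}$ and $SO(8)^4$
couplings are evaluated at the end.

\subsection{The $O(N)$ elliptic genus}\label{def}

In $(0,2)$ language the theory contains a vector multiplet and the following
matter: four symmetric chiral multiplets $B_a$ with fugacities $t_a$, three
antisymmetric Fermi multiplets $\lambda_i$ with fugacities $t_it_4$, and
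sixteen Fermi multiplets in $V={\bf C}^N$ with fugacities $y_\ell$. The
interactions are $E_i=[B_4,B_i]$ and $J_i=[B_j,B_k]$, where $(ijk)$ is a cyclic
permutation of $(123)$. Only the $J$-terms require (\ref{cy}). We therefore
take residues at independent generic $\eps_a$ and impose (\ref{cy})
afterwards. That this is possible is shown in section \ref{coh}.

A flat $O(N)$ bundle is a sum of $N$ lines with holonomies $\gamma_I+w_I$.
There are $r$ pairs $(\gamma_I,w_I)=(0,\pm u_i)$, and one line $(\gamma,0)$ for
each element of a set $\Gamma$ of distinct half periods, with $N=2r+|\Gamma|$.
The localization formula \cite{beht}, summed over components as in
\cite{estring}, reads
\begin{equation}\label{ZN}
Z_N=\sum_\Gamma\frac1{2^{r+|\Gamma|}\,r!}\sum_{u_*}\JK_{u=u_*}\,
\Omega_\Gamma\,d^ru\ ,
\end{equation}
with
\begin{align}
\Omega_\Gamma&=\prod_I\frac{-\prod_\ell\theta_{\gamma_I}(m_\ell+w_I)}
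{\eta^{12}\prod_a\theta_1(\eps_a+2w_I)}\
\prod_{I<J}R_{\gamma_I+\gamma_J}(w_I+w_J)\ ,\label{omega}\\
R_\gamma(w)&=\frac{\theta_\gamma(w)\prod_{i=1}^3\theta_\gamma(w+\eps_i+\eps_4)}
{\prod_{a=1}^4\theta_\gamma(w+\eps_a)}\ .\nonumber
\end{align}
In the $r$ factors belonging to the Cartan subalgebra, $\theta_1(0)$ is
replaced by $\theta_1'(0)$. The signs in (\ref{ZN}) and (\ref{omega}) fix the
discrete theta angles, and give $Z_1=\phi$.

A denominator with argument $\rho\cdot u+\eps_a$ has charge $\rho$. The
Jeffrey-Kirwan residue of $d^ru/\prod_{i=1}^r\rho_i\cdot u$ is $1/|\det\rho|$
if a fixed generic vector $\xi$ lies in the cone spanned by the $\rho_i$, and
zero otherwise. The charges meeting at any point lie in an open half space, as
\cite{beht} requires, because a positive relation among them would impose a
relation on the $\eps_a$.

Two analytic properties follow from the definition. First, the theta functions
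in (\ref{omega}) come in groups of sixteen, in ratios of four over four, or as
$\eta^{12}\theta_1^4$. Constant phases therefore drop out of lattice shifts
and of modular transformations, which permute the sets $\Gamma$. The Gaussian
factors are governed by the sum of the squared arguments in the numerator
minus that in the denominator. Since $\sum w_I=0$ and $16w^2=4(2w)^2$, this is
\[
N(m^2-\eps^2)+N(N-1)\,\eps_4\sum_a\eps_a\ .
\]
Hence $\Omega_\Gamma$ is elliptic in $u$, and $Z_N$ obeys (\ref{jac}) once
(\ref{cy}) is imposed.

Second, each coordinate of a point $u_*$ is a half period plus a rational
combination of the $\eps_a$. So $Z_N$ has the form
\begin{equation}\label{class}
\frac{g(\tau,\eps,m)}{\prod_j\theta_1(L_j(\eps))/\eta^3}\ ,
\end{equation}
where $g$ is holomorphic and periodic in $\tau$, and the $L_j$ are non-zero
integral linear forms. The same is true of $H_N[\phi]$. Dividing the
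$q$-series in (\ref{class}) defines a $q$-expansion with meromorphic
coefficients, which converges at fixed generic $\eps$ for small $q$. On a
\emph{real hyperplane} $L(\eps)=c$, $c\in{\bf Q}$, the denominator vanishes to
the same order as its leading coefficient. The order of the pole of
(\ref{class}) on such a hyperplane is therefore the largest order found among
its $q$-coefficients.

\subsection{Sum over twisted sectors}

Let ${\rm Im}\,\eps_a>0$ and let ${\rm Im}\,\tau$ be large. Write
$u=\beta+\alpha\tau$ with real $\alpha,\beta$, and put
$f(\alpha)=\int_{[0,1]^r}\Omega_\Gamma\,d^r\beta$. The walls
$\alpha_i\pm\alpha_j\in{\bf Z}$ and $2\alpha_i\in{\bf Z}$ cut the torus of the
$\alpha$'s into relatively open simplices $F$. The poles of $\Omega_\Gamma$ lie
over walls displaced by small non-zero amounts, so $f$ has a definite value
$f(F)$ in the interior of each simplex. We claim that
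\begin{equation}\label{euler}
(-2\pi i)^r\sum_{u_*}\JK_{u=u_*}\Omega_\Gamma\,d^ru=\sum_F(-1)^{\dim F}f(F)\ .
\end{equation}

To see this, assign each $F$ to the vertex of its closure at which
$\xi\cdot\alpha$ is largest. All $u_*$ lie over small neighbourhoods of
vertices, so it suffices to compare the two sides at one vertex, which we take
as origin. The simplices assigned to it are the cones of the wall arrangement
that lie in the half space $\xi\cdot\alpha\le0$. Near it $\Omega_\Gamma$ is a
holomorphic function, periodic in $\beta$, divided by factors
$1-e^{2\pi i(\rho_i\cdot u+c_i)}$ with
$\kappa_i={\rm Im}\,c_i/{\rm Im}\,\tau>0$.

Both sides are continuous under small independent shifts of the
$c_i$.\footnote{The residue at a degenerate point is an integral over a small
compact cycle \cite{sv}, and this integral is continuous in the shifts. For
generic shifts, partial fractions reduce the integrand to terms with $r$
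denominators. Expanding each term in the shifts shows that its integral is its
simple Jeffrey-Kirwan residue.} We may thus assume that the hyperplanes
$\rho_i\cdot\alpha+\kappa_i=0$ are in general position. As $f$ is constant on
their chambers,
\[
f=\sum_\sigma f_\sigma\prod_{i\in\sigma}[\,\rho_i\cdot\alpha+\kappa_i<0\,]\ .
\]
Here a bracket is $1$ if the inequality holds and $0$ otherwise, and $\sigma$
runs over the linearly independent sets of charges. These products are a basis
for functions on the chambers \cite{vg}. For $|\sigma|=r$ the coefficient
$f_\sigma$ is the $r$-fold jump of $f$ at the point where the hyperplanes
meet. By Cauchy's theorem it is $(2\pi i)^r$ times the sum of the simple
residues over that point, each normalized with $1/|\det\rho|$.

Let $O_\sigma$ be the open cone $\rho_i\cdot\alpha<0$, $i\in\sigma$. On the
right of (\ref{euler}), $f_\sigma$ is multiplied by the compactly supported
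Euler characteristic of $O_\sigma\cap\{\xi\cdot\alpha\le0\}$, since an
$n$-dimensional open cone that is cut by $\xi\cdot\alpha=0$ contributes
$(-1)^n+(-1)^{n-1}=0$ to this characteristic. For the same reason the
characteristic vanishes unless all of $O_\sigma$ lies in the half space. That
happens precisely when $|\sigma|=r$ and $\xi$ is in the cone spanned by
$\sigma$, and the characteristic is then $(-1)^r$. This proves (\ref{euler}).

Next we write $f(F)$ as a trace. For $\gamma+w=\beta+(\alpha+k)\tau$, with
$0\le\alpha<1$ and $k\in{\bf Z}$, the product formula gives
\begin{equation}\label{prod}
\frac{\theta_\gamma(z+w)}{\eta}=\zeta\,
q^{\frac12(\alpha^2-\alpha+\frac16-\alpha'^2)}\,x^{\alpha-\alpha'-\frac12}
\prod_{n\ge0}(1-q^{n+\alpha}x)(1-q^{n+1-\alpha}/x)\ .
\end{equation}
Here $x=e^{2\pi i(z+\beta)}$, $\alpha'={\rm Im}\,w/{\rm Im}\,\tau$, and $\zeta$
is a fourth root of unity that does not depend on $z$. The numbers
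$e^{2\pi i\alpha_I}$ and $e^{2\pi i\beta_I}$ are the eigenvalues of commuting
holonomies $g,h\in O(N)$. Let $V_\nu$, ${\sf S}_\nu$ and ${\sf A}_\nu$ be the
eigenspaces of $g$ with eigenvalue $e^{2\pi i\nu}$ in $V$, ${\rm Sym}^2V$ and
$\Lambda^2V$.

Choose rational numbers $0<\nu_1<\dots<\nu_K<\frac12$, and let the eigenvalues
of $g$ be among $\pm1$ and $e^{\pm2\pi i\nu_j}$. We call $V_0$, $V_{1/2}$ and
$V_{\nu_j}$ the blocks, and denote their dimensions by
$d=(d_0,d_{1/2},d_1,\dots,d_K)$. Then $N=|d|\equiv d_0+d_{1/2}+2\sum d_j$, and
$h$ lies in
\[
G_d=O(d_0)\times O(d_{1/2})\times\prod_jU(d_j)\ .
\]

Now collect the prefactors of (\ref{prod}) in $\Omega_\Gamma$. The $\zeta$'s
cancel, and so do the $\alpha'$'s. A factor $R$ leaves $t_4^{2\alpha-1}$. Since
$\Lambda^2V$ is self-dual, these multiply to $t_4^{-\dim G_d}$. Apart from
powers of $y$ and $t$, a line leaves $-q^{1-4\alpha}e^{-8\pi i\beta}$ if
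$\alpha<\frac12$, and $-q^{1-4(1-\alpha)}e^{8\pi i\beta}$ otherwise. The total
is $(-1)^Nt_4^{-\dim G_d}X^d\prod_j(\det h_j)^{-8}$, where
\[
X_0=q\,\Big(\prod_at_a\Big/\prod_\ell y_\ell\Big)^{1/2},\qquad
X_{1/2}=q^{-1}\Big(\prod_at_a\Big)^{1/2},\qquad X_j=q^{2-8\nu_j}\ .
\]

In the infinite products, the zero modes of the vector multiplet give
$(-2\pi i)^r$ times the Weyl density of $G_d$. The rest is the supertrace over
a Fock space ${\cal H}_d$, the free graded commutative algebra on
\begin{equation}\label{gen}
\begin{array}{c|c|c}
\mbox{energy}&\mbox{even}&\mbox{odd}\\ \hline
0&t_a{\sf S}_0&t_it_4{\sf A}_0\,,\ \ y_\ell V_0\\
\nu>0&t_a^{\pm1}{\sf S}_\nu&{\sf A}_\nu\,,\ \ {\sf A}_\nu\,,\ \
(t_it_4)^{\pm1}{\sf A}_\nu\,,\ \ y_\ell^{\pm1}V_\nu
\end{array}
\end{equation}
Let $\chi_d$ be the supertrace over the $G_d$-invariant part of
${\cal H}_d\otimes\prod_j(\det V_{\nu_j})^{-8}$, and set
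\begin{equation}\label{Id}
I_d=(-1)^{|d|}\,t_4^{-\dim G_d}X^d\chi_d\ ,\qquad
Z^{(K)}=\sum_dp^{|d|}I_d\ .
\end{equation}

Up to signed permutations of the $u_i$, a simplex of dimension $n$ corresponds
to a vector $d$ with $K=n$ and all $d_j>0$. Summing over these permutations
turns the weights in (\ref{ZN}) into those of Weyl's integration formula for
$G_d$, and the sum over $\Gamma$ supplies all components of $G_d$. Thus
(\ref{euler}) gives $Z_N=\sum_n(-1)^nZ_{N,n}$, where $Z_{N,n}$ is the sum of
$I_d$ over such vectors with $|d|=N$.

Since $f$ is constant on a simplex, $I_d$ does not depend on the values of the
$\nu_j$. The coefficient of $p^N$ in $Z^{(K)}$ is therefore
$\sum_n\binom KnZ_{N,n}$. This is a polynomial in $K$, and
\begin{equation}\label{minus}
Z=Z^{(K)}\big|_{K=-1}\ .
\end{equation}

\subsection{Cohomology of the supercharge}\label{coh}

From now on $G_d$ is complexified, and statements about finite generation refer
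to a fixed energy. Arrange the generators (\ref{gen}) into matrices. Those of
energy zero are $B_a$ and $\lambda_i$. Those of energy $\nu>0$ form pairs
$(\varphi,\psi)$, one member symmetric and the other antisymmetric, with
fugacities
\[
(t_it_4,\,t_i)\ ,\qquad(1,\,t_4^{-1})\ ,\qquad
(t_i^{-1},\,t_i^{-1}t_4^{-1})\ ,\qquad(t_4,\,1)\ .
\]
Define an odd derivation $\delta$ and an odd invariant $W$ by
\begin{equation}\label{diff}
\delta\lambda_i=[B_4,B_i]\ ,\qquad\delta\varphi=[B_4,\psi]\ ,\qquad
W=\sum_{\rm cyclic}\tr\lambda_i[B_j,B_k]\ ,
\end{equation}
with $\delta=0$ on all other generators. Then $\delta^2=0$, and $\delta W=0$ by
the Jacobi identity. Hence ${\cal Q}=\delta+W$ squares to zero. The operator
$\delta$ preserves all four weights $t_a$, and ${\cal Q}$ preserves them modulo
(\ref{cy}). Let $M_d'$ and $M_d$ be the cohomologies of $\delta$ and ${\cal Q}$
on the invariant states.

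The entries of $[B_4,B_i]$ are $\delta$-exact, so they annihilate the
$\delta$-cohomology of ${\cal H}_d$. The entries of all $[B_a,B_b]$ annihilate
its ${\cal Q}$-cohomology, being anticommutators of ${\cal Q}$ with
$\lambda_i$ or $\partial/\partial\lambda_i$. Consequently $M_d'$ and $M_d$ are
finitely generated over the rings of invariants of matrices obeying the
respective commutation relations. These rings are generated by traces of words
on the blocks \cite{procesi}.

Let ${\cal P}_d$ be the polynomial ring on the coefficients of the
characteristic polynomials of the $B_a$ on the blocks. Let ${\cal P}'_d$ be
obtained by adjoining finitely many traces that generate the invariants of
$B_1,B_2,B_3$. A word has zero trace if it contains a nilpotent matrix that
commutes with all the others. So in each case all traces vanish where the
generators of ${\cal P}'_d$, respectively ${\cal P}_d$, vanish. It follows that
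$M'_d$ is finitely generated over ${\cal P}'_d$, and $M_d$ over ${\cal P}_d$.

Consider any graded module that is finitely generated over a polynomial ring
whose variables have weights $t^f\ne1$. It has a rational character $\ch$: the
alternating character of its Koszul homology, divided by $\prod_f(1-t^f)$. This
is additive in exact sequences and multiplicative in tensor products. It is
unchanged if a further variable of non-trivial weight is adjoined to the ring,
and it is the usual character when all $t^f$ lie in an open half space.

In particular $\chi_d=\ch M'_d$. The variables of ${\cal P}'_d$ have weights
$t_4^k$ or $t_1^{k_1}t_2^{k_2}t_3^{k_3}$ with $k_i\ge0$, and none of these
becomes trivial under (\ref{cy}). By the remark after (\ref{class}),
\emph{$Z_N$ has no pole along the hyperplane} (\ref{cy}). We impose (\ref{cy})
from now on.

Give $\lambda_i$ and $\varphi$ degree one and the other generators degree zero.
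This degree is bounded at fixed energy, and $\delta$ lowers it by one while $W$
raises it by one. Hence a finite spectral sequence of ${\cal P}'_d$-modules
leads from $M'_d$ to $M_d$, and
\begin{equation}\label{chM}
\chi_d=\ch M_d\ .
\end{equation}

The special role of $B_4$ is only apparent. Filtering by the number of
$\varphi$'s shows that the terms $\delta\varphi$ may be dropped from ${\cal Q}$
without changing (\ref{chM}). Under (\ref{cy}) the list of oscillators in
(\ref{gen}) is symmetric in the $t_a$. With $[ab]=[B_a,B_b]$ and
$\partial_i=\partial/\partial\lambda_i$, what remains of ${\cal Q}$ is
\[
\tr\big([41]\partial_1+[42]\partial_2+[43]\partial_3
+[23]\lambda_1+[31]\lambda_2+[12]\lambda_3\big)\ .
\]
This is invariant under $B_1\leftrightarrow B_2$, $B_3\leftrightarrow B_4$,
combined with $\lambda_1\leftrightarrow-\partial_1$,
$\lambda_2\leftrightarrow\partial_2$ and
$(\lambda_3,\partial_3)\to-(\lambda_3,\partial_3)$. The new vacuum is the
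product of all components of $\lambda_1$ and $\lambda_2$. It is even and gauge
invariant, and has weight $(t_4/t_3)^{\dim G_d}$. Thus $I_d$ is invariant under
the permutation $(12)(34)$ of the $t_a$, and likewise under $(13)(24)$ and
$(14)(23)$.

\subsection{Cluster decomposition}

We now show that
\begin{equation}\label{cluster}
\prod_a(1-t_a)\,\Log Z\quad\mbox{is a Laurent polynomial in the $t_a$ at each
order in $p$ and $q$.}
\end{equation}

For $d=d'+d''$ split $V=V'\oplus V''$ orthogonally, and set to zero all
generators with one index in each summand. This commutes with $\delta$ and
sends $W$ to $W'+W''$. It therefore gives maps
\begin{equation}\label{res}
M_d\longrightarrow M_{d'}\otimes M_{d''}\ ,
\end{equation}
which make $\bigoplus_dM_d$ a coassociative, graded cocommutative coalgebra.
They are linear over ${\cal P}_d$, which acts on the right through the finite
map ${\cal P}_d\to{\cal P}_{d'}\otimes{\cal P}_{d''}$ given by multiplying
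characteristic polynomials.

Let ${\cal C}_d\subset{\cal P}_d$ be the subring belonging to $B_4$. Let
${\cal U}\subset{\rm Spec}({\cal C}_{d'}\otimes{\cal C}_{d''})$ be the open set
on which $B_4'$ and $B_4''$ have no common eigenvalue. It is \'etale over
${\rm Spec}\,{\cal C}_d$. We claim that (\ref{res}) becomes an isomorphism when
$M_d$ is pulled back to ${\cal U}$.

Indeed, a coprime factorization of the characteristic polynomials determines
spectral projectors, and hence an orthogonal splitting of $V$. The group $G_d$
acts transitively on such splittings, with stabilizer $G_{d'}\times G_{d''}$.
Over ${\cal U}$ we may thus take $B_4=B_4'\oplus B_4''$ and use invariants of
the stabilizer. By (\ref{diff}), all other off-diagonal generators come in
pairs related by the map $Y\mapsto B_4'Y-YB_4''$, which is invertible on
${\cal U}$. Discarding them does not change the $\delta$-cohomology. By the
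spectral sequence it does not change the ${\cal Q}$-cohomology either.

To take the logarithm we use a simple form of Koszul duality, in the spirit of
\cite{fg}. Let ${\cal L}$ be the free Lie superalgebra on
$\bigoplus_{d\ne0}M_d$ with reversed parity, equipped with the differential
induced by (\ref{res}). Each ${\cal L}_d$ is a finite complex of finitely
generated ${\cal P}_d$-modules. The enveloping algebra of $\cal L$ is the
tensor algebra, so the Poincar\'e-Birkhoff-Witt theorem gives\footnote{The
usual formulae for symmetrized tensor powers hold for the rational character.
By a finite free resolution it is enough to check them on free modules, whose
grading lifts to independent $t_a$.}
\begin{equation}\label{pbw}
\Log\sum_dX^d\chi_d=-\sum_dX^d\ch H({\cal L}_d)\ ,
\end{equation}
where the $X$'s are regarded for the moment as formal variables.

At each energy consider the linear functionals on $M_d$ that are killed by an
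ideal of finite codimension in ${\cal P}_d$. On finitely generated modules this
dual is exact, respects tensor products and detects the support. The duals
form a graded commutative algebra ${\cal B}$, and the dual of ${\cal L}$ is its
Harrison complex. Decompose ${\cal B}$ into generalized eigenspaces of the
rings ${\cal C}_d$, that is, according to the spectra of $B_4$ on the blocks.
Let ${\cal B}(z)$ be the subalgebra in which all eigenvalues equal $z$. The
isomorphism over ${\cal U}$ says that multiplication identifies ${\cal B}$ with
$\bigotimes_{z\in{\bf C}}{\cal B}(z)$.

In characteristic zero, Harrison homology is the homology of the space of
generators of a free resolution \cite{quillen}. It therefore turns tensor
products into direct sums. So $H({\cal L}_d)$ is supported where $B_4$ has a
single eigenvalue, and is finitely generated over $\tr B_4$ together with the
variables of ${\cal P}_d$ that belong to $B_1,B_2,B_3$. We conclude that
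$(1-t_4)$ times (\ref{pbw}) has only denominators $1-t_i^k$ with $i\le3$.

It remains to restore the factor in (\ref{Id}), which is
\[
(-1)^{|d|}t_4^{-\dim G_d}=(-t_4^{1/2})^{-d_0^2-d_{1/2}^2-2\sum_jd_j^2}\
t_4^{(d_0+d_{1/2})/2}\ .
\]
The last factor rescales the $X$'s by monomials, which commutes with $\Log$.
For the first we use Theorem 9 of Kontsevich and Soibelman \cite{ks}: if $b$
is a symmetric integer matrix and $(1-t)\Log\sum F_dX^d$ has coefficients in
${\bf Z}[t^{\pm1/2}]$, then so does
$(1-t)\Log\sum(-t^{1/2})^{d\cdot b\,d}F_dX^d$.

This theorem carries over to our coefficients. The new coefficients are
universal polynomials over ${\bf Q}(t^{1/2})$ in the $\psi_k$ of the old ones.
Apply the theorem with each old coefficient equal to a sum of many extra
variables, extending $b$ by zero. Power sums are algebraically independent, so
the universal polynomials have coefficients in ${\bf Q}[t^{\pm1/2}]$ and
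introduce no new denominators.

Hence $(1-t_4)\Log Z^{(K)}$ has only denominators $1-t_i^k$ with $i\le3$. By
the symmetry found in section \ref{coh}, any $t_a$ can take the place of
$t_4$. The only poles of $\Log Z^{(K)}$ are thus simple poles at $t_a=1$. This
holds for all $K\ge0$, and each order in $p$ is a polynomial in $K$. It
therefore holds for $K=-1$, which by (\ref{minus}) is (\ref{cluster}).

\subsection{$D$-instanton sum and $U(1)^2_{\rm int}$ couplings}

We can now prove (\ref{main}) by induction. It holds at first order, since
$Z_1=\phi$. Suppose that it holds below order $N\ge2$, and let $D_N$ be the
coefficient of $p^N$ in $\log Z-{\cal F}^{\rm het}$. This function has the form
(\ref{class}) and obeys (\ref{jac}). Because the lower orders agree, $D_N$ is
also the coefficient of $p^N$ in $\Log Z-\Log e^{{\cal F}^{\rm het}}$. By
(\ref{hetlog}) and (\ref{cluster}),
\[
\tilde D_N=D_N\,\eta^{-12}\prod_a\theta_1(\eps_a)
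\]
has no pole on any real hyperplane.

Every possible pole lies on a hyperplane $L(\eps)\in{\bf Q}+{\bf Q}\tau$. A
modular transformation maps such a hyperplane to a real one, and $\tilde D_N$
is modular covariant. So $\tilde D_N$ is holomorphic. The entire function
$g(z)=\tilde D_N(\eps+z{\bf e})$ then satisfies
\[
g(z+1)=g(z)\ ,\qquad g(z+\tau)=e^{2\pi i(N-1)(\tau+2z+\eps_1-\eps_2)}g(z)\ .
\]
Unless it vanishes identically, it has $-2(N-1)$ zeros in a period cell, which
is impossible. Thus $D_N=0$, and (\ref{main}) is proved.

In particular, the prepotential
$\frac i{2\pi}\lim\eps_1\eps_2\eps_3\eps_4\log Z$ of the $D$-strings equals
(\ref{prep}). Its derivatives in (\ref{delta}) are
\begin{equation}\label{u1}
D_T^{4-l}D_U^l{\cal G}_{\rm inst}=-\frac i{(2\pi)^5}\sum_{N\ge1}
\sum_{kn=N}\sum_{j=0}^{n-1}\frac{n^{4-2l}}{N}
\big(D_{\cal T}^{4-l}e^{2\pi i{\cal T}}\big)\,
(D^l{\cal A})\Big(\frac{kU+j}n\Big)
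\end{equation}
with ${\cal T}=NT$. These are the instanton corrections to the five couplings
$F_+^{4-l}F_-^l$ of \cite{F}, now obtained from the type I gauge
theory.\footnote{In the Hecke notation of \cite{F} the coefficient in
(\ref{u1}) is $N^{4-2l}$. Eq.~(8) of \cite{F} is printed with $N^{4-l}$, which
for $l>0$ differs from what eq.~(2.13) of \cite{FS}, our (\ref{delta}), gives.}

Since $m$ and $\eps$ are arbitrary in (\ref{main}), the agreement extends to
the holomorphic instanton terms in $F^4$, $F^2R^2$ and $R^4$ at every value of
the Wilson lines. The corrections in powers of $1/T_2$ around an instanton are
not computed by the index. In (\ref{u1}) they enter through the covariant
derivatives.

\subsection{$SO(8)^4$ instanton corrections}

Take $m=A\tau+A'+\mu v$ with $A=\frac12(0^8,1^8)$ and
$A'=\frac12(0^4,1^4,0^4,1^4)$, replace $\eps$ by $\mu\eps$, and let $\mu\to0$.
Four Wilson lines $v^{(\gamma)}$ then sit near each half period $\gamma$.

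The coordinates of the points $u_*$ also approach half periods. By
(\ref{prod}), $\Omega_\Gamma$ depends only on the holonomies, so we may label
the lines near $\gamma$ by $(\gamma,\mu x_I)$. The factors $R$ between
different half periods tend to one. Using $\theta_2\theta_3\theta_4=2\eta^3$,
each line gives $-16q^{-1}$ times a rational function. For
$\xi_1\gg\xi_2\gg\dots>0$ the residues factorize, and
$Z\to\prod_\gamma{\cal Z}(v^{(\gamma)})$ with
\begin{equation}\label{zero}
{\cal Z}(v)=\sum_{k\ge0}\frac{(16\,{\mathfrak q})^k}
{2^{\lceil k/2\rceil}\lfloor k/2\rfloor!}\sum\JK\
\prod_{I=1}^k\frac{\prod_{\ell=1}^4(v_\ell+x_I)}{\prod_a(\eps_a+2x_I)}
\prod_{I<J}R(x_I+x_J)\ .
\end{equation}
Here ${\mathfrak q}=-p/q$, and $R$ is $R_0$ with $\theta_1(z)$ replaced by $z$.
The $x_I$ come in opposite pairs, with one zero for odd $k$. These are the
$D(-1)/D7$ matrix integrals of \cite{billo,fmp}, with the contour of section
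\ref{def}.

The limit does not depend on $q$ at fixed ${\mathfrak q}$, so in
(\ref{hetlog}) we need only the terms of order $q^0$. A state with lattice
vector $P$ and oscillator level $M$ has $nN=P^2/2+M-1$, and it contributes if
$n+P\cdot A+N=0$. Together these give $(P+NA)^2=2-2M$ and $P\cdot A\in{\bf Z}$.
For even $N$ the solutions form the adjoint of $SO(16)^2$ and the eight
oscillators $t_a^{\pm1}$. For odd $N$ they form the spinors $\bf128$ of the two
factors. With the signs due to $A'$, the contribution of one $SO(16)$ to
$\eps_1\eps_2\eps_3\eps_4\log Z$ is
\[
-\sum_{k,N\ge1}\frac{(-{\mathfrak q})^{kN}}k
\Big[\,\prod_a\frac{\eps_a/2}{\sinh(\eps_a/2)}\ C_{k,N}\Big]_4\ ,
\]
\[
C_{k,N}=\begin{cases}
{\bf28}+{\bf28}'+(-1)^k{\bf8}_v{\bf8}_v'+\sum_a\cosh\eps_a&N\mbox{ even,}\\
{\bf8}_s{\bf8}_s'+(-1)^k{\bf8}_c{\bf8}_c'&N\mbox{ odd.}\end{cases}
\]
Representations of $SO(8)\times SO(8)'$ stand for their Chern characters, and
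$[\ ]_4$ is the quartic part. The parts of lower degree cancel, since the limit
exists.

Write $s_n=\sum v_\ell^n$, $g_n=\sum\eps_a^n$ and ${\rm Pf}=v_1v_2v_3v_4$. Up to
quartic order
\[
{\bf8}_v=8+s_2+\frac{s_4}{12}\ ,\qquad{\bf28}=28+6s_2+\frac{s_2^2}2\ ,\qquad
{\bf8}_{s,c}=8+s_2+\frac{s_2^2}{16}-\frac{s_4}{24}\pm\frac{\rm Pf}2\ .
\]
The bracket equals $8({\rm Pf}+{\rm Pf}')$ if $k$ and $N$ are odd. It equals
$b_1$ if only $N$ is even, $b_2$ if only $k$ is even, and $b_1+b_2-b_3$ if both
are even, where
\begin{align*}
b_1&=\sum\Big(\frac{s_2^2}2-\frac{2s_4}3+\frac{s_2g_2}{12}\Big)-s_2s_2'
-\frac{7g_2^2}{288}+\frac{29g_4}{720}\ ,\\
b_2&=\sum\Big(s_2^2-\frac{2s_4}3-\frac{2s_2g_2}{3}\Big)+2s_2s_2'
+\frac{g_2^2}{9}+\frac{2g_4}{45}\ ,\qquad b_3=\sum(s_2^2-2s_4)\ ,
\end{align*}
and the sums run over the two $SO(8)$ factors.

Let $\sigma_{-1}(n)=\sum_{k|n}1/k$, taken to be zero for non-integer $n$. The
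coefficient of ${\mathfrak q}^{2n}$ is
$-(b_1+\frac12b_2)\,\sigma_{-1}(n)+\frac12b_3\,\sigma_{-1}(n/2)$. The mixed term
$s_2s_2'$ drops out, and for a single $SO(8)$ we find
\begin{align}
\eps_1\eps_2\eps_3\eps_4\log{\cal Z}={}&8\,{\rm Pf}\sum_{n\ \rm odd}
\sigma_{-1}(n)\,{\mathfrak q}^n+\Big(\frac{s_2^2}2-s_4\Big)
\sum_{n\ge1}\sigma_{-1}(n)\,{\mathfrak q}^{4n}\nonumber\\
&+\Big(s_4-s_2^2+\frac{s_2g_2}4-\frac{g_2^2+2g_4}{64}\Big)
\sum_{n\ge1}\sigma_{-1}(n)\,{\mathfrak q}^{2n}\ .\label{so8}
\end{align}
This is the formula conjectured in eq.~(B.2) of \cite{fmp}, now derived for all
instanton numbers. Its terms up to ${\mathfrak q}^5$ coincide with the direct
evaluations of \cite{billo,fmp}, which gives an independent check of the signs
and weights in (\ref{main}).

\end{document}
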